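\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bdy}{\partial}
\newcommand{\TT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Hidden and visible tori in semi-adequate diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer, Kalfagianni and Purcell conjectured that the companion torus of a satellite is visible in every semi-adequate diagram. We disprove this conjecture with an infinite family of positive braids. We then prove that tori with prime companion are visible in adequate knot diagrams that satisfy one condition on their faces, and in particular in those without non-prime arcs. For such diagrams we decide exactly when the knot is hyperbolic, extending Menasco's theorem on alternating knots. We also show that every companion $J$ of such a knot $K$ is adequate, and that $c(K)\ge w^2c(J)$, where $w$ is the wrapping number.
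\end{abstract}
\maketitle

\section{Introduction}

By Thurston's work \cite{thurston}, a nontrivial knot is a torus knot, a satellite, or hyperbolic. One would like to tell which by looking at a diagram. Menasco did this for alternating diagrams \cite{menasco}. The natural next classes are the adequate and semi-adequate diagrams, which carry essential state surfaces \cite{ozawa} and do include prime satellites. Futer, Kalfagianni and Purcell posed the problem of characterizing hyperbolicity for these diagrams \cite[Section 10.2]{guts}. They later conjectured that a semi-adequate diagram of a satellite always displays its companion torus \cite[Conjecture 1.6]{hypsemi}.

In this paper we show that the conjecture is false. We also show that its conclusion about the torus holds for a class of adequate knot diagrams that contains the prime alternating ones. For that class, we solve the hyperbolicity problem completely.

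Several sufficient conditions for hyperbolicity are known beyond the alternating case. The closest to our setting is \cite[Theorem 1.1]{hypsemi}, which treats semi-adequate diagrams in which every $2$--edge loop of the state graph comes from a twist region. Adams studied toroidally alternating knots \cite{adams}, and Futer and Purcell treated highly twisted diagrams \cite{fp}. Recently, Riley and Taylor applied Menasco's method to a family of diagrams whose non-alternating faces form well separated rings and patches \cite{rt}. The hypotheses in these results exclude prime satellites altogether. In the other direction, Ito described the satellites among closures of positive braids with a full twist \cite{ito}. There the satellite structure appears after the braid has been rewritten. Our positive result concerns the given diagram, assumes nothing about twisting or $2$--edge loops, and applies to a class that contains both hyperbolic knots and prime satellites.

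The result has a consequence for crossing numbers. It is expected that a satellite $K$ wrapping $w$ times around a companion $J$ has $c(K)\ge w^2c(J)$; see \cite{htw} and \cite[Problem 1.67]{kirby}. Lackenby proved $c(K)\ge 10^{-13}c(J)$ in general \cite{lackenby}. We obtain the expected inequality for every satellite in our class.

\subsection{Definitions and main results}

Each crossing of a diagram $D\subset S^2$ has an $A$--resolution and a $B$--resolution. Taking the $A$--resolution everywhere produces disjoint \emph{$A$--circles}, and similarly for \emph{$B$--circles}. Every edge of $D$ lies on one circle of each kind.

\begin{define}
The diagram $D$ is \emph{$A$--adequate} if the two arcs of the $A$--resolution of each crossing lie on different $A$--circles, and similarly for $B$. It is \emph{semi-adequate} if it has one of these properties, and \emph{adequate} if it has both \cite{lt}.
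\end{define}

An adequate diagram realizes the crossing number of its knot \cite{thistle}.

\begin{define}
Let $D'$ be a knot diagram with at least one crossing. Replace $D'$ by $n\ge1$ parallel copies in the plane, and insert $n$--string tangles along some of the edges of $D'$, with at least one crossing in these tangles. We call the result a \emph{planar satellite} of $D'$.

An essential torus in $S^3\setminus K$ is \emph{visible} in a diagram of $K$ if, after an isotopy, it bounds a solid torus $V\supset K$ of the form $(\text{annulus})\times I$, where the $I$--fibers are vertical and the projection immerses the annulus in $S^2$.
\end{define}

Conjecture 1.6 of \cite{hypsemi} asserts that a semi-adequate diagram of a satellite is obtained by drawing the pattern in an annulus that follows a semi-adequate diagram of the companion. In particular, it asserts that the torus is visible. Even this weaker assertion fails.

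\begin{theorem}\label{thm:hidden}
For $k\ge1$, let $D_k$ be the closure of the positive $4$--braid word
\[
\sigma_2^2\,\sigma_1\sigma_3\sigma_2\,\sigma_3^2\,\sigma_2\sigma_1\,\sigma_2^2\;(\sigma_2\sigma_1\sigma_3\sigma_2)^{2k-1}.
\]
Then $D_k$ is a semi-adequate diagram of the $(2,4k+5)$--cable of the $(2,2k+1)$ torus knot, and no essential torus is visible in $D_k$.
\end{theorem}

To state the positive result, call an edge of $D$ an \emph{over-edge} if it passes over at both ends, and an \emph{under-edge} if it passes under at both ends.

\begin{define}\label{def:tame}
Two distinct edges of one face of $D$ are \emph{twins} if they lie on the same $A$--circle and on the same $B$--circle. An adequate diagram with at least one crossing is \emph{tame} if every pair of twins consists of an over-edge and an under-edge.
\end{define}

\begin{remark}
A reduced, prime, alternating diagram has no twins. More generally, an adequate diagram is tame if neither of its two states has a non-prime arc in the sense of \cite{guts,qsf}. Indeed, a pair of twins then divides the corners of its face into two groups, one of each type (see Section \ref{sec:normal}). So the twins are the only two non-alternating edges of that face, and one is over while the other is under.

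Tame satellites are plentiful. Take two parallel copies of a reduced, prime, alternating knot diagram. Along one edge, insert the tangle obtained from the $3$--braid $\sigma_1^2\sigma_2^3\sigma_1$ by closing its first strand. For one of the two sides on which that strand can be placed, the result is an adequate knot diagram without non-prime arcs.
\end{remark}

Most of the paper is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $D$ be a tame diagram of a knot $K$. Let $T\subset S^3\setminus K$ be an essential torus that bounds the exterior of a prime knot $J$. Then $D$ is a planar satellite of an adequate diagram of $J$, and $T$ is the visible torus that follows this diagram.
\end{theorem}

\begin{corollary}\label{cor:hyp}
A tame knot diagram represents a hyperbolic knot if and only if it is neither a planar satellite nor the standard diagram of a $(2,q)$ torus knot.
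\end{corollary}

\begin{corollary}\label{cor:cross}
Suppose the knot $K$ has a tame diagram. Let $J$ be any companion of $K$, prime or not, with wrapping number $w$. Then $J$ is adequate and $c(K)\ge w^2c(J)$.
\end{corollary}

A prime alternating diagram is never a planar satellite, so Corollary \ref{cor:hyp} contains Menasco's theorem for knots. We do not know whether Theorem \ref{thm:main} holds, in some form, for all adequate diagrams. The knots of Theorem \ref{thm:hidden} have other positive diagrams in which the torus is visible, and we do not know whether every semi-adequate satellite has such a diagram.

The method resembles the proof, by Futer, Kalfagianni and Purcell, that state surfaces have no accidental parabolics \cite{qsf}. They cut an annulus into squares that lie alternately above and below the projection plane, and draw all the squares in one picture. Each square then constrains the next, and going once around the annulus determines the diagram. We follow rectangles around a torus in a similar way, in Menasco's normal position. The new ingredient is to use both states at once, through a map to the product of the two trees dual to the state circles.

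\subsection{Organization}
Section \ref{sec:hidden} proves Theorem \ref{thm:hidden}, and is independent of what follows. Section \ref{sec:normal} shows that a normal torus in a tame diagram is made of rectangles arranged in a flat grid. Section \ref{sec:tame} follows these rectangles around the torus, and proves Theorem \ref{thm:main} and its corollaries.

\section{Hidden tori and positive braids}\label{sec:hidden}

A \emph{crossing arc} is the vertical arc that joins the two strands at a crossing.

\begin{lemma}\label{lem:internal}
If an essential torus $\bdy V$ is visible in a knot diagram, then some crossing arc lies in $V$.
\end{lemma}

\begin{proof}
Otherwise $K$ meets each $I$--fiber at most once, and projects to a simple closed curve in the annulus. Then $K$ lies in a ball in $V$ or is a core of $V$, so $\bdy V$ is not essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hidden}]
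A positive diagram is semi-adequate. Put $s=\sigma_2\sigma_1\sigma_3\sigma_2$, and write the given word as $us^{2k-1}$. The braid $s$ is a doubled crossing, and $h=s\sigma_1\sigma_3$ is the half twist, which commutes with $\sigma_2$. Using $\sigma_2\sigma_1\sigma_2=\sigma_1\sigma_2\sigma_1$ twice, we get
\[
u=\sigma_2\,s\,\sigma_3^2\,(\sigma_2\sigma_1\sigma_2)\,\sigma_2
=\sigma_2\,h\,\sigma_3\,(\sigma_2\sigma_1\sigma_2)
=h\,s\,\sigma_1=s\,\sigma_1\sigma_3\,s\,\sigma_1 .
\]
Thus our braid is the double of the $2$--braid with $2k+1$ crossings, with three half twists added between parallel strands. Its closure $K$ is the stated cable. The exterior of $K$ is the union of a cable space $Y$ and a torus knot exterior. Both pieces are atoroidal and their Seifert fibers do not match. So the torus between them is the only essential torus, up to isotopy.

Let $t=e^{\pi i/(4k+2)}$. Color the strands by complex numbers $c_1,\dots,c_4$, and let $\sigma_j$ replace $(c_j,c_{j+1})$ by $(c_j+t(c_{j+1}-c_j),\,c_j)$. This is the Wirtinger relation for the assignment that sends a meridian of color $c$ to the affine map $z\mapsto c+t(z-c)$. In terms of the differences $d_j=c_{j+1}-c_j$, the letter $\sigma_j$ acts by
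\[
(d_{j-1},\,d_j,\,d_{j+1})\longmapsto(d_{j-1}+td_j,\ -td_j,\ d_{j+1}+d_j).
\]
Starting from $(d_1,d_2,d_3)=(0,1,0)$, the word $u$ gives
\begin{align*}
(0,1,0)&\xrightarrow{\sigma_2}(t,-t,1)\xrightarrow{\sigma_2}(t-t^2,\,t^2,\,1-t)\xrightarrow{\sigma_1}(t^3-t^2,\,t,\,1-t)\\
&\xrightarrow{\sigma_3}(t^3-t^2,\,2t-t^2,\,t^2-t)\xrightarrow{\sigma_2}(t^2,\,t^3-2t^2,\,t)\\
&\xrightarrow{\sigma_3}(t^2,\,t^3-t^2,\,-t^2)\xrightarrow{\sigma_3}(t^2,-t^2,t^3)\xrightarrow{\sigma_2}(t^2-t^3,\,t^3,\,t^3-t^2)\\
&\xrightarrow{\sigma_1}(t^4-t^3,\,t^2,\,t^3-t^2)\xrightarrow{\sigma_2}(t^4,-t^3,t^3)\xrightarrow{\sigma_2}(0,t^4,0),
\end{align*}
and the word $s$ gives
\[
(0,1,0)\xrightarrow{\sigma_2}(t,-t,1)\xrightarrow{\sigma_1}(-t^2,0,1)\xrightarrow{\sigma_3}(-t^2,t,-t)\xrightarrow{\sigma_2}(0,-t^2,0).
\]
Since $(-t^2)^{2k+1}=1$, the whole word restores the differences. Each letter preserves $\sum t^jc_j$, and $t^4\ne1$, so the word restores the colors as well. We obtain a representation of the knot group. Each time $\sigma_j$ is applied above, $d_j$ is nonzero. Hence the two meridians at the ends of any crossing arc have no common fixed point in $\mathbb C$.

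The group $\pi_1(Y)$ is generated by the meridians $m_1,m_2$ of the first two strands and by a longitude of the companion, which commutes with $m_1m_2$. As $c_1=c_2$, both $m_1$ and $m_2$ fix $c_1$. As $t^2\ne1$, this is the only fixed point of $m_1m_2$, so the longitude fixes it too. Thus every conjugate of $\pi_1(Y)$ has a fixed point. No crossing arc can lie in a submanifold isotopic to $Y$, and Lemma \ref{lem:internal} finishes the proof.
\end{proof}

\section{The structure of normal tori}\label{sec:normal}

From now on, $D$ is a tame diagram of a knot $K$. A corner of a face is an \emph{$A$--corner} if the $A$--resolution joins its two sides, and a \emph{$B$--corner} otherwise. Each corner is bounded by an over half-edge and an under half-edge, and their cyclic order determines its type. So an edge is non-alternating exactly when its two corners, in either adjacent face, have different types. An \emph{underpass} is an arc of $K$ that passes under at all of its crossings, and similarly for an \emph{overpass}.

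Let $\TT_A$ be the tree with a vertex for each complementary region of the $A$--circles and an edge of length $1$ for each $A$--circle. Define $\TT_B$ likewise, and write $d_A,d_B$ for the two metrics. Every face of $D$ determines a vertex of each tree, and every edge of $D$ determines the midpoint of an edge of each tree. The resulting point of $\TT_A\times\TT_B$ is the \emph{label} of that face or edge. Labels have two properties, of which the second is adequacy.
\begin{enumerate}
\item[(L1)] In each tree, the two faces adjacent to an edge lie on opposite sides of it, at distance $1/2$.
\item[(L2)] The two edges at an $A$--corner agree in $\TT_A$ and differ in $\TT_B$. The reverse holds at a $B$--corner.
\end{enumerate}
Tameness will be used in the following form. \emph{If two edges of a face have the same label, and both have an under end or both have an over end, then they coincide.}

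\begin{lemma}\label{lem:passes}
The edges of an underpass or overpass lie on distinct $A$--circles and on distinct $B$--circles. An underpass and an overpass share at most one crossing.
\end{lemma}

\begin{proof}
Fix one state. Consecutive edges of the pass lie on distinct circles, and both circles bound the region that contains the center of the crossing between them. The crossings at the ends of a non-alternating edge lie on opposite sides of its circle. So the pass traces a geodesic in the tree. If an underpass and an overpass both ran from a crossing $z$ to a crossing $z'$, their first edges would therefore have the same label. This contradicts (L2) at $z$.
\end{proof}

We use Menasco's decomposition \cite{menascopoly,menasco}. Each face of $D$ gives a disk bounded by arcs of $K$ and by crossing arcs. These disks cut the knot exterior into an upper ball and a lower ball. On the boundary of the upper ball, each crossing arc appears twice, as the two under half-edges at its crossing. On the lower ball, it appears as the two over half-edges.

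\begin{define}
A closed surface in $S^3\setminus K$ is \emph{normal} if
\begin{enumerate}
\item[(i)] it meets the faces in arcs, called \emph{chords}, that join distinct crossing arcs;
\item[(ii)] it meets the two balls in disks; and
\item[(iii)] the boundary of each disk meets each half-edge at most once.
\end{enumerate}
Its points on the crossing arcs are its \emph{saddles}, and their number is its \emph{weight}.
\end{define}

By the usual normalization procedure \cite{haken}, a disjoint union of incompressible tori is isotopic to a normal surface of least weight in its isotopy class. Fix a normal torus $T$. Let $V$ be the side of $T$ in $S^3$ that contains $K$, and let $X$ be the other side.

We draw the boundaries of the disks in $S^2$ and call them \emph{upper} and \emph{lower curves}. The points where a curve crosses $D$ are its \emph{passages}. Each saddle gives one passage on each of the four half-edges at its crossing. On an under half-edge, higher saddles give passages nearer to the crossing. On an over half-edge, lower saddles do. Each chord appears once in an upper curve, joining the under half-edges of its two corners, and once in a lower curve, joining the over half-edges. Upper curves are pairwise disjoint, and so are lower curves. Every statement below has a mirror version, with upper and lower exchanged.

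An arc of a curve between consecutive passages is an \emph{$A$--return} if both passages lie on the same $A$--circle, and similarly for a \emph{$B$--return}. An arc that is both counts as two returns.

\begin{lemma}\label{lem:returns}
Every curve has exactly two $A$--returns and two $B$--returns. Every chord is of one of the following kinds.
\begin{enumerate}
\item A \emph{fold chord} joins two corners of the same type, and gives one return of that type in each of its two curves.
\item A \emph{diagonal chord} joins corners of different types, and gives an $A$--return in one curve and a $B$--return in the other.
\item An \emph{edge chord} is parallel to an under-edge and gives two returns in its upper curve, or is parallel to an over-edge and gives two returns in its lower curve.
\end{enumerate}
The chord gives no other returns.
\end{lemma}

\begin{proof}
We first show that a chord gives at most two returns, and that it is of a listed kind if it gives two. Let $u,o$ be the under and over sides of one of its corners, and $u',o'$ those of the other.

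Suppose both corners have the same type, say $A$.The edges occur around the face in the order $u,o,u',o'$, and $u,o$ lie on disjoint $B$--circles. By planarity, there is at most one $B$--return. If the corners lie on different $A$--circles, there is no $A$--return. If they lie on the same $A$--circle, there are two. In that case a $B$--return would force $u=u'$ or $o=o'$, by tameness. This would be a non-alternating edge between two corners of the same type, which is impossible.

Suppose the first corner has type $A$ and the second has type $B$. By (L2), there is at most one return of each type. If both occur, some $e'\in\{u',o'\}$ lies on the $A$--circle of the first corner, and some $e\in\{u,o\}$ lies on the $B$--circle of the second. Then $e$ and $e'$ have the same label. If the returns lie in different curves, the chord is diagonal. Otherwise $(e,e')$ is $(u,u')$ or $(o,o')$, so $e=e'$ by tameness, and we have an edge chord.

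Now let $T$ have $s$ saddles and $N$ disks. It has $2s$ chords, so $0=\chi(T)=N-s$. Each curve traces a closed walk in each tree, and such a walk backtracks at least twice. So the total number of returns is at least $4N$ and at most $4s$. Equality holds throughout.
\end{proof}

Thus each curve runs out and back along a geodesic in each tree, and its two returns of each type are antipodal. If the $A$--returns coincide with the $B$--returns, we call the curve a \emph{strip}. Otherwise we call it a \emph{rectangle}. The four returns of a rectangle alternate in type, and divide it into four \emph{sides}, with equally many passages on opposite sides. Its passages have distinct labels. Rectangles play the role of the normal squares of \cite{qsf}.

Let $\Delta\subset S^2$ be a disk bounded by a curve. A passage of the curve is \emph{inner} if its crossing lies in $\Delta$, and \emph{outer} otherwise.

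\begin{lemma}\label{lem:curves}
Upper curves have the following properties.
\begin{enumerate}
\item\label{c:switch} Passages change between inner and outer exactly at fold chords.
\item\label{c:side} Two passages of a curve are both inner or both outer if and only if the same side of $T$ lies directly above their saddles.
\item\label{c:strip} A strip crosses a sequence of under-edges, each near both of its ends, and encloses no crossing on the side containing their midpoints. Consecutive edges of the sequence are opposite sides of a four-sided face.
\item\label{c:above} If a passage belongs to a rectangle, so does every passage nearer to the crossing on the same half-edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the curve. Whether the crossing of a passage lies to the left or right is determined by whether the passage leads from an $A$--corner to a $B$--corner or the reverse. This gives \eqref{c:switch}. The disk of the curve cuts off a ball over $\Delta$, and a passage is inner exactly when the crossing arc enters this ball as it rises from the saddle. This gives \eqref{c:side}.

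One end of a strip is parallel to an under-edge. The strip crosses that edge at both ends into a face $F$. Either it closes up there, or it follows the two adjacent over-edges of $F$ and crosses two edges of $F$ with the same label, each at an under end. By tameness these are one edge. Induction gives \eqref{c:strip}.

If \eqref{c:above} failed, a rectangle would lie in the crossing-free disk bounded by a strip. It would then cross some edge twice, although its passages have distinct labels.
\end{proof}

Next we draw a grid on $T$. In the disk of a rectangle, join each passage to the opposite one, forming a rectangular lattice. In the disk of a strip, join the two passages on each edge by disjoint arcs. These arcs fit together at the saddles into closed \emph{upper lines} and \emph{lower lines}, with one of each through every saddle. Their union is a $4$--valent graph $\Gamma$.

Every complementary \emph{cell} of $\Gamma$ is a quadrilateral. Indeed, a fold or diagonal chord joins two triangular corners of rectangles, forming a \emph{corner cell}. Each edge chord cuts off a bigon at the end of a strip, and attaching this bigon to the quadrilateral across the chord leaves a quadrilateral. So $\Gamma$ lifts to the square grid in the plane. The deck transformations preserve orientation and act freely, so they are translations. Hence the lines form two families of parallel, essential, simple closed curves.

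Each family contains both upper and lower lines. Otherwise, since every line contains a saddle, one family would be entirely upper and the other entirely lower. There would be no rectangles, and an upper line would follow an endless underpass.

A maximal set of consecutive parallel lines, all upper or all lower, is a \emph{band}. The number of its lines is its \emph{width}. Adjacent bands are separated by closed curves called \emph{seams}, which cross one another in the corner cells. Two upper bands meet in upper rectangles, and two lower bands meet in lower rectangles. An upper band and a lower band meet in arrays of saddles, called \emph{sheets}. By Lemma \ref{lem:curves}\eqref{c:strip}, a sheet sits in a lattice of parallel overpasses crossing parallel underpasses. Its upper lines follow the underpasses and are its \emph{rows}. Its lower lines follow the overpasses and are its \emph{columns}. The same side of $T$ lies above all the saddles of a sheet, by Lemma \ref{lem:curves}\eqref{c:side}.

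We now label $\Gamma$. The edges, corners and cells at a saddle inherit their labels and types from $D$. Identify a rectangle with the boundary of $[0,a]\times[0,k]$, with lines at half-integer coordinates and an $A$--return at the origin. On this boundary, the $A$--label is a geodesic parametrized by $x+y$, and the $B$--label is a geodesic parametrized by $x-y$. Use the same formulas for the centers of the interior cells and edges. At interior vertices, give the northeast and southwest corners type $A$, and the others type $B$. Then (L1) and (L2) hold on all of $\Gamma$.

An edge of $\Gamma$ is \emph{straight} if its two corners in an adjacent cell have different types, and \emph{folded} otherwise.

\begin{lemma}\label{lem:seams}
Every folded edge crosses a seam. The edges crossing a given seam are all folded or all straight, and we call the seam \emph{folded} or \emph{flat} accordingly. Two folded seams meet at a fold chord, a folded and a flat seam meet at a diagonal chord, and two flat seams never cross.
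\end{lemma}

\begin{proof}
Edges inside rectangles are straight by construction. Edges inside sheets are straight because they follow non-alternating edges of $D$. In a cell along the side of a rectangle, the two edges parallel to the seam are thus straight, so the other two are both straight or both folded. In a corner cell, the type at each vertex that is not a saddle is the type of the corresponding return. By Lemma \ref{lem:returns}, the four types are all equal at a fold chord, and read $A,A,B,B$ at a diagonal chord. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:distance}
In the plane covering $T$, let $Q$ be a coordinate box with corners at cell centers, whose interior meets no folded seam. If two cells or edges with centers in $Q$ differ by $(x,y)$, the distances between their labels are
\[
d_A=|x+y|,\qquad d_B=|x-y|,
\]
or else these formulas hold throughout $Q$ with $A$ and $B$ exchanged.
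\end{lemma}

\begin{proof}
All vertices in $Q$ have the same type at their northeast corner, say $A$. By (L2), the $A$--label of an edge depends only on the sum of its coordinates. Consecutive sums give distinct circles, and the cells between them are labeled by the common vertex of these circles in $\TT_A$. By (L1), the resulting path does not backtrack at any circle. So it is a geodesic. The same argument applies to $B$.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $p$ be a passage of a rectangle $\gamma$. Follow the line through $p$ away from $\gamma$, through $m\ge1$ vertices joined by straight edges, to an edge $\varepsilon$. Suppose $\varepsilon$ has the label of a passage $p'$ of $\gamma$. Then $p'$ is opposite to $p$, and $m$ is the width of $\gamma$ from $p$ to $p'$. Moreover, on each side of the line, the cells adjacent to $\varepsilon$ and to $p'$ have the same label.
\end{lemma}

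\begin{proof}
Apply Lemma \ref{lem:distance} along the line and inside $\gamma$. We have $d_A(p,p')=d_B(p,p')=m$, so $p'$ is opposite to $p$ or on the same side as $p$. Let $C$ be either cell adjacent to $p$. The two distances from $C$ to $\varepsilon$ are $m\pm\frac12$, whereas the two distances from $C$ to a passage on the side of $p$ are equal. So $p'$ is opposite to $p$. The cell adjacent to $\varepsilon$ on the side of $C$ has both distances from $C$ equal to $m$, and this determines its label. The same holds for $p'$.
\end{proof}

We will also need to recognize parallel lines. Two passages on a half-edge are \emph{adjacent} if there is no passage between them.

\begin{lemma}\label{lem:parallel}
Suppose two lines run through the same sequence of half-edges, with adjacent passages on one of them. Then their passages are adjacent on all of them, and the segments of crossing arcs between paired saddles all lie on one side of $T$. If the lines are distinct and agree in this way along their whole length, they cobound an embedded annulus on that side. The annulus misses $K$, and meets the crossing arcs exactly in these segments.
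\end{lemma}

\begin{proof}
Adjacency passes across a crossing, since it says that the saddles are consecutive. A curve meets a half-edge at most once. So two passages on a half-edge are adjacent exactly when their curves bound a common complementary region of the curves of their kind. Hence adjacency also passes across the two disks. The two arcs in these disks and the two segments joining their ends form a simple closed curve on the boundary of one of the balls into which $T$ cuts the upper or lower ball. These closed curves are disjoint, so they bound disjoint disks, whose union is the annulus.
\end{proof}

\section{The case of tame diagrams}\label{sec:tame}

In \S\ref{sec:first}, an innermost disk shows that a normal torus either has the pattern of a tube, or has a fold that wraps around only part of a sheet. In \S\ref{sec:pockets}, we follow such a fold around the torus and reach a contradiction. In \S\ref{sec:end}, we read off the diagram from the tube.

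\subsection{A first reduction}\label{sec:first}

\begin{define}\label{def:tube}
The torus $T$ is a \emph{tube} if the lines of one family, called \emph{vertical}, are null-homotopic in $V$, and each of them crosses exactly one rectangle and one sheet, through the same number $n$ of vertices in each.
\end{define}

For the other alternative, let $\ell$ be a folded seam, which we call horizontal. Suppose that the bands on its two sides have widths $a<b$, and that the other seam of the narrow band is flat. Working in the plane that covers $T$, let $x$ denote the distance from $\ell$ on either side.

Consider a vertical band of the same kind, upper or lower, as the wide band. It contains a rectangle $\rho$ in the wide band, and a rectangle $\rho'$ just beyond the flat seam. Let $Z$ be the set of labels of those cells and edges in this vertical band, including its boundary, that have $x>a$ and are not separated from $\ell$ by a folded seam. A path in $S^2$ \emph{has labels in $Z$} if every face and open edge that it meets does.

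\begin{define}\label{def:pocket}
The seam $\ell$ is a \emph{pocket} if, for some such vertical band,
\begin{enumerate}
\item[(P1)] the parts of $\rho$ and $\rho'$ with $x>a$ are joined by a path with labels in $Z$;
\item[(P2)] $\rho$ and $\rho'$ bound a common complementary region of the curves of their kind, and this region lies in $V$;
\item[(P3)] some saddle on a line next to $\ell$ is the top or bottom saddle at its crossing.
\end{enumerate}
\end{define}

The next proof adapts Menasco's innermost curve argument \cite{menasco}.

\begin{prop}\label{prop:start}
A normal torus is a tube or has a pocket.
\end{prop}

\begin{proof}
Among the disks in $S^2$ that are bounded by an upper curve and have an inner passage, choose a minimal one $\Delta$. Let $\gamma=\bdy\Delta$, and let $\Omega\subset\Delta$ be the complementary region of the upper curves adjacent to $\gamma$. A passage on $\bdy\Omega$ \emph{points inward} if we enter $\Omega$ when we move from it toward its crossing. By minimality, all passages on $\bdy\Omega$ point inward, except for the outer passages of $\gamma$.

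Move from an inward passage $q$ toward its crossing. There are two possibilities.
\begin{enumerate}
\item[(a)] We reach the crossing without meeting another passage. Then the crossing lies in $\Omega$, and the saddle of $q$ is its top saddle. The other upper passage of that saddle lies on $\bdy\Omega$ and points inward.
\item[(b)] The next passage we meet is an outer passage of $\gamma$.
\end{enumerate}
In case (a), we can continue along the upper line, through the next disk, and repeat.

The curves in $\bdy\Omega$ other than $\gamma$ have no fold chords, by Lemma \ref{lem:curves}\eqref{c:switch}. Suppose $\gamma$ has none either. Then (b) never occurs, so a line that meets a disk of $\bdy\Omega$ meets only such disks. One of these disks is a rectangle. Each such rectangle has two opposite flat sides, and all flat seams are parallel. So a line transverse to these sides is straight along its whole length. Since it is closed, this contradicts Lemma \ref{lem:distance}.

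Hence $\gamma$ is a rectangle with a fold chord $\kappa$. Let $p$ be the inner passage next to $\kappa$. Call the line $\lambda$ through $p$ vertical, and let $\ell$ be the folded seam that it crosses at $p$. Follow $\lambda$ from $p$ until we return to a passage $p'$ of $\gamma$, by (a) or by (b). The first step is of type (a), because $\gamma$ meets a half-edge only once. So (P3) holds, and the region $\Omega$ lies in $V$.

The vertical seam through $\kappa$ is folded. So any rectangle we cross on the way has flat horizontal sides, and we travel only along straight edges. By Lemma \ref{lem:exit}, $p'$ is opposite to $p$, and we pass through exactly $n$ vertices, where $n$ is the width of $\gamma$.

\smallskip
\emph{Case 1: we cross no rectangle, and end by \textup{(a)}.} Then $\lambda$ closes up after one sheet and one rectangle. The same holds for all vertical lines, since they cross the same horizontal lines. All the saddles of $\lambda$ are top saddles. So we can push $\lambda$ up across the overstrands into the ball of $V$ over $\Omega$, where it is null-homotopic. Thus $T$ is a tube.

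\smallskip
\emph{Case 2: we cross no rectangle, and end by \textup{(b)}.} Put $a=n$. The row starting at $p$ has an $(a+1)$-st saddle, so its band has width $b>a$. The side of $\gamma$ containing $p'$ is outer, and so is the vertical side that ends at $\kappa$. They meet at a diagonal chord, so the side containing $p'$ is flat.

The $(a+1)$-st saddle of the row and the saddle of $p'$ are consecutive at one crossing, and the segment between them lies in $V$. By the last statement of Lemma \ref{lem:exit}, their corners facing $\kappa$ are the same corner of $D$. So the lower rectangles $\rho,\rho'$ across the vertical seam through $\kappa$ have adjacent passages on the over half-edge of that corner. These passages have $x=a+\frac12$. Thus (P1) and (P2) hold.

\smallskip
\emph{Case 3: we cross a rectangle.} Let $\rho'$ be the first one, reached after $a<n$ saddles. Put $\rho=\gamma$ and $b=n$. Both curves lie in $\bdy\Omega$, which gives (P2). From the far side of $\rho'$, follow the remaining underpasses to $p'$, going around the boundary of each further rectangle. This path gives (P1).
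\end{proof}

\subsection{Pockets and tubes}\label{sec:pockets}

Let $\ell$ be a pocket. After exchanging upper and lower if necessary, we assume that its narrow band is upper and its wide band is lower. All vertical seams are folded, because they cross a flat seam. Let $\mu$ and $\mu'$ be the lower lines at $x=a+\frac12$ on the wide and the narrow side, respectively. Each upper vertical band contains a sheet in the wide band and a rectangle in the narrow band. We direct the rows of these \emph{wide sheets} away from $\ell$.

\begin{lemma}\label{lem:propagate}
Every row of a wide sheet crosses the rectangle at which it starts, on the half-edge by which it arrives at its $(a+1)$-st crossing. The lines $\mu$ and $\mu'$ are distinct, and run through the same half-edges with adjacent passages. The saddles of $\mu$ lie below those of $\mu'$, and the segments between them lie in $V$.
\end{lemma}

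\begin{proof}
Start with a lower vertical band that satisfies (P1) and (P2). Let $v$ be one of its seams. Let $\gamma$ be the narrow rectangle and $S$ the wide sheet in the upper vertical band across $v$. Let $y$ denote the distance from $v$ on either side. The seams $\ell$ and $v$ meet in a cell $C$ whose corners all have one type. We take this type to be $B$; the other case differs only in notation.

We claim that no label of $\gamma$ lies in $Z$. By Lemma \ref{lem:distance}, the points under consideration in all four quadrants satisfy
\[
d_B(C,\cdot)=x+y,\qquad d_A(C,\cdot)=|x-y|.
\]
Suppose a point $(x_1,y_1)$ of $\gamma$ has the label of a point $(x_2,y_2)$ that contributes to $Z$. Then $\{x_1,y_1\}=\{x_2,y_2\}$. Since $x_1\le a<x_2$, we get $y_1>x_1$ and $x_2>y_2$. Consider the geodesic in $\TT_A$ from $C$ to the common label. By the first inequality, it starts along the circle of the edge of $C$ that joins $\gamma$ to $S$. By the second, it starts along the circle of one of the two edges of $C$ that cross $v$. Each of the latter edges meets the former at a $B$--corner. This contradicts (L2), and proves the claim.

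Let $\Delta$ be the side of $\gamma$ for which the passages on $\ell$ are inner. The other three sides of $\gamma$ are outer. In particular, the first crossing of $\mu'$ beyond $v$ lies outside $\Delta$. Extend the path of (P1) along $\rho$ and $\rho'$, so that it joins this crossing to the first crossing of $\mu$ beyond $v$. By the claim, the path misses $\gamma$. So the $(a+1)$-st crossing of the first row of $S$ lies outside $\Delta$.

Each row of $S$ begins in $\Delta$. By Lemma \ref{lem:exit}, it can cross $\gamma$ again only at the opposite passage, between its $a$-th and $(a+1)$-st crossings. The first row does so, and therefore ends outside $\Delta$. The last crossings of all the rows lie on one overpass, which cannot cross the upper curve $\gamma$. So every row crosses $\gamma$ at the opposite passage. That passage is outer, so it belongs to the $(a+1)$-st crossing.

Thus $\mu$ and $\mu'$ visit the same crossings in this band. They use the same half-edges, by the last statement of Lemma \ref{lem:exit}. By Lemma \ref{lem:curves}\eqref{c:above}, the saddles of $\mu$ lie below those of $\mu'$. By (P2) and Lemma \ref{lem:parallel}, the passages are adjacent and the segments between the saddles lie in $V$.

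In particular, $\mu$ and $\mu'$ enter the next lower vertical band by adjacent passages on one half-edge. So that band satisfies (P1) and (P2), and we can continue around $T$. Finally, $\mu\neq\mu'$, since $V$ lies above the saddles of $\mu$ and below those of $\mu'$.
\end{proof}

The next step uses the fact that $K$ is connected.

\begin{prop}\label{prop:tube}
Every normal torus is a tube.
\end{prop}

\begin{proof}
Otherwise there is a pocket $\ell$. By Lemmas \ref{lem:propagate} and \ref{lem:parallel}, the lines $\mu$ and $\mu'$ cobound an annulus $G\subset V\setminus K$. Let $N\subset T$ be the open annulus between them that contains $\ell$. The torus $N\cup G$ cuts off a part $V'$ of $V$. By (P3), $K$ meets $V'$, so $K\subset V'$.

It follows that every top saddle lies in $N$. It cannot lie on $\mu$ or $\mu'$, where the adjoining segments in $V$ end at other saddles. The wide sheets have $V$ above them. The sheets in the narrow band have $V$ below them, by parts \eqref{c:switch} and \eqref{c:side} of Lemma \ref{lem:curves}. So every top saddle is one of the first $a$ saddles in a row of a wide sheet.

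Take any such row, and let $z$ be its $(a+1)$-st crossing. The half-edge by which the row arrives at $z$ carries a passage of a rectangle. By Lemma \ref{lem:curves}\eqref{c:above}, the passage of the top saddle at $z$ on this half-edge also belongs to a rectangle. Since $a<b$, that saddle must be the first of its row, and the new row continues the same underpass in the same direction. Repeating the argument, we find that the underpass never ends. This is impossible, since $K$ has overcrossings.
\end{proof}

In a tube, call the sheets in upper vertical bands \emph{floors}, and those in lower vertical bands \emph{ceilings}. A floor runs beneath $n$ parallel overpasses, and its rows are vertical. A ceiling runs above $n$ parallel underpasses, and its columns are vertical.

\begin{lemma}\label{lem:linking}
Suppose a ceiling saddle lies above a floor saddle at one crossing. The saddles may belong to one tube or to two disjoint tubes. Then the vertical lines through them have linking number $\pm1$. In particular, they do not belong to the same tube.
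\end{lemma}

\begin{proof}
Homotope the arcs of the upper line within the upper ball, so that it runs just above its underpass and returns high above the diagram. Similarly, make the lower line run just beneath its overpass and return far below. By Lemma \ref{lem:passes}, the lower line now crosses over the upper line exactly once. Two vertical lines of one tube are parallel on $T$ and null-homotopic in $V$, so they have linking number $0$.
\end{proof}

\begin{lemma}\label{lem:weight}
Suppose $X$ is the exterior of a prime knot, and no torus in $X$ parallel to $T$ has smaller weight. Then floors have $V$ above them and ceilings have $V$ below them. A crossing with saddles has exactly two: a floor saddle above a ceiling saddle.
\end{lemma}

\begin{proof}
Suppose a floor has $X$ above it, and consider the first saddle of one of its rows. Since $K\subset V$, there is a next saddle above. By Lemma \ref{lem:linking}, it is a floor saddle. By Lemma \ref{lem:curves}\eqref{c:above}, its row starts on the same half-edge. Both rows have $n$ crossings, so the two vertical lines run through the same half-edges.

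By Lemma \ref{lem:parallel}, these lines cobound an annulus in $X$. They are meridians, and the knot is prime, so the annulus is parallel into $\bdy X$. Remove the region of parallelism from $X$, and push slightly further so that the annulus leaves the crossing arcs. This gives a parallel torus in $X$ of smaller weight, a contradiction. The argument for ceilings is the same.

Going down a crossing arc, the saddles therefore alternate between floors and ceilings, starting with a floor and ending with a ceiling. By Lemma \ref{lem:linking}, there are at most two.
\end{proof}

\subsection{Proofs of the main results}\label{sec:end}

\begin{prop}\label{prop:planar}
Under the hypotheses of Lemma \ref{lem:weight}, $D$ is obtained from $n$ parallel copies of a knot diagram $D'$ by inserting tangles along edges. The crossings with saddles are the $n^2c(D')$ crossings outside the tangles, and $T$ is the visible torus that follows $D'$.
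\end{prop}

\begin{proof}
By Lemma \ref{lem:curves}\eqref{c:above}, each row of a floor lies over part of a single row of a ceiling. Likewise, each column of a ceiling lies under part of a single column of a floor. Given a crossing with saddles, its floor row and its ceiling column thus span the same $n\times n$ array of crossings in both sheets. These arrays partition the crossings with saddles. Each floor or ceiling is a chain of arrays joined by $n$ parallel edges.

Let $\gamma$ be an upper rectangle, and let $\Delta$ be its side that contains the floor in the same vertical band. The rows of this floor run across $\Delta$. The passages on the other two sides of $\gamma$ come from ceilings, and are outer by Lemmas \ref{lem:weight} and \ref{lem:curves}\eqref{c:side}. The first and last rows cut off two \emph{end disks} of $\Delta$. An end disk $E$ contains an $n$--string tangle, which joins the $n$ overpasses of the floor to the $n$ underpasses of the next ceiling.

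We claim that no crossing in $E$ has saddles. Let $\eta$ be an upper curve with a passage at such a crossing. Then $\eta$ is disjoint from $\gamma$, and can leave $E$ only across an under-edge of the last row. The only curves that cross these edges are strips of the floor, and strips of the ceiling in the array that contains this row. None of them has a passage at a crossing of $E$. So $\eta\subset E$. Moreover, all passages of $\eta$ belong to crossings in $E$, because the outer passages of $\gamma$ come from bottom saddles. Thus no chord joins a saddle in $E$ to a saddle outside $E$. Since $T$ is connected, the claim follows.

Consequently $\Delta$ contains no other upper rectangle, and the disks $\Delta$ for different rectangles are disjoint. The $n$ edges leaving a side of an array lead to a side of an array, either directly or through an end disk. Since $D$ is connected, it consists of these arrays and tangles. Collapsing the arrays to crossings gives $D'$.

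The same argument applies to the lower rectangles. Their end disks have the same $2n$ boundary edges as before and contain no saddles, so they contain the same tangles. Along $D'$, the torus therefore consists of a floor beneath each group of overpasses with an upper disk above it, a ceiling above each group of underpasses with a lower disk beneath it, and an upper and a lower disk enclosing each tangle. This is the visible torus that follows $D'$.
\end{proof}

\begin{lemma}\label{lem:companion}
If an adequate diagram is a planar satellite of $D'$, then $D'$ is adequate.
\end{lemma}

\begin{proof}
Fix one state. By Lemma \ref{lem:passes}, the $n$ edges leaving one side of an array lie on distinct circles. So in each tangle, the state joins the $n$ incoming ends to the $n$ outgoing ends in order. Outside the tangles, the state thus consists of $n$ parallel copies of the state of $D'$. Suppose a crossing of $D'$ joins a circle to itself. It meets that circle from one side only. Then a crossing in the corresponding array joins the nearest copy to itself, contradicting adequacy.
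\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Isotope $T$ to be normal and of least weight, and apply Proposition \ref{prop:planar}. The diagram $D'$ represents the core $J$ of $V$. The tangles contain a crossing. Otherwise $n=1$, since $K$ is connected, and $T$ is boundary parallel. So $D$ is a planar satellite of $D'$, and $D'$ is adequate by Lemma \ref{lem:companion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
Suppose $D$ is a planar satellite of $D'$. Then $D'$ is adequate, so it represents a nontrivial knot. If $K$ lay in a ball in the visible solid torus, it would have a diagram with only the crossings of the tangles. If $K$ were the core, it would have the diagram $D'$. Both contradict the minimality of adequate diagrams. So $K$ is a satellite. A $(2,q)$ torus knot is not hyperbolic either.

Conversely, suppose $K$ is not hyperbolic. It is nontrivial, so it is a satellite or a torus knot. A satellite has a prime companion, and Theorem \ref{thm:main} applies.

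Suppose $K$ is a torus knot. The two state surfaces of an adequate diagram are essential \cite{ozawa}, and their slopes differ by $2c(D)$ \cite{slopes}. In a torus knot exterior, the only connected orientable essential surface of nonzero slope is the cabling annulus. So one state surface is a M\"obius band. An adequate diagram has no nugatory crossing, so the state graph is a cycle. Hence $D$ is the standard $(2,q)$ diagram.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cross}]
Write $J=J_1\#\cdots\#J_r$ with each $J_i$ prime. The exterior of $J$ contains disjoint exteriors $X_i$ of the $J_i$, whose meridians have pairwise linking number $0$. The tori $T_i=\bdy X_i$ are essential in $S^3\setminus K$. Isotope their union to be normal and of least weight. Then each $T_i$ satisfies the hypotheses of Lemma \ref{lem:weight}. As above, $D$ is a planar satellite of an adequate diagram $D_i$ of $J_i$, on $n_i$ strands. A connected sum of adequate diagrams is adequate, so $J$ is adequate.

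Wrapping numbers multiply \cite{schubert}, so $K$ has wrapping number $w$ in the solid torus bounded by $T_i$. Hence $n_i\ge w$. No crossing has saddles of two different tori. Otherwise, since the $X_i$ are disjoint, a ceiling saddle of one torus would lie above a floor saddle of the other, and Lemma \ref{lem:linking} would make their meridians link. Therefore
\[
c(K)=c(D)\ \ge\ \sum_i n_i^2\,c(D_i)\ \ge\ w^2\sum_i c(J_i)\ \ge\ w^2c(J).\qedhere
\]
\end{proof}

\end{document}
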